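\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathscr O}\newcommand{\Hc}{\mathscr H}
\newcommand{\Gr}{{\rm Gr}}\newcommand{\IC}{{\rm IC}}
\newcommand{\Pol}{{\rm Pol}}\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\Hom}{{\rm Hom}}\newcommand{\ch}{{\rm ch}^{(2)}}
\newcommand{\cht}{\widetilde{\rm ch}}
\newcommand{\sit}{\widetilde\sigma}\newcommand{\Si}{\Sigma}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}\newtheorem{icor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\begin{document}
\title[The difference between two $L$-classes]{The difference between constant coefficient and intersection complex $L$-classes in all degrees}
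\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety whose $\Q$-homological singular locus has dimension $\delta$. Fern\'andez de Bobadilla, Pallar\'es and Saito computed the degree $2\delta$ part of the difference between its two $L$-classes from the reduced Hodge signatures of the stalks of the intersection complex. We determine exactly what these signatures say about the whole difference, for any compact variety. They determine it up to twice an explicit group of classes, and every possibility left open occurs, with prescribed $\Q$-homological singular locus and prescribed signatures. Twisting the signatures by irreducible local systems on the strata gives an exact formula in all degrees. It also gives, for arbitrary singularities, a necessary and sufficient condition for the two underlying cobordism classes to agree. The homological formulas use Tan's recent comparison of Hirzebruch classes with $L$-classes.
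\end{abstract}
\maketitle

\section*{Introduction}
Hirzebruch's $L$-class \cite{Hi1} extends in two ways to a compact complex algebraic variety $X$, which we take to be reduced but not necessarily irreducible or pure-dimensional. Both extensions come from the transformations
\[
K_0({\rm Var}/X)\xrightarrow{\ \Hdg\ }K(X)\xrightarrow{\ \Pol\ }\Omega_\R(X)\xrightarrow{\ L_*\ }H_{2\bullet}(X,\Q),
\]
which commute with proper direct images, see \cite{BSY}, \cite{CS}, \cite{FPS1}. Here $K(X)$ is the Grothendieck group of mixed $\R$-Hodge modules, and $\Omega_\R(X)$ is the cobordism group of symmetric and skew-symmetric self-dual constructible complexes \cite{Yo}, with the conventions of \cite{AMS}. The composite of the three maps is the Hirzebruch transformation $T_{1*}$. Put
\[
I_X:=\bigoplus_i\IC_{X_i}\R[-\dim X_i],
\]
where the $X_i$ are the irreducible components. We regard $I_X$ and $\R_X$ as complexes of Hodge modules. The {\it intersection complex $L$-class} of \cite{GM} is $L_*(X)=L_*\Pol[I_X]$, and the {\it constant coefficient $L$-class} is $L^c_*(X)=L_*\Pol[\R_X]$.

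The support $\Si_X$ of the cone of $\R_X\to I_X$ is the complement of the largest open subvariety which is a $\Q$-homology manifold. Set $\delta_X:=\dim\Si_X$ and
\[
m_X:=[I_X|_{\Si_X}]-[\R_{\Si_X}]\in K(\Si_X),\qquad
\Delta_*(X):=L_*\Pol(m_X)\in H_{2\bullet}(\Si_X,\Q).
\]
The image of $\Delta_*(X)$ in the homology of $X$ is $L_*(X)-L^c_*(X)$. In particular the two classes agree if $\Si_X=\emptyset$, as conjectured in \cite{BSY} and proved in \cite{FP}, \cite{FPS1}.

Fern\'andez de Bobadilla, Pallar\'es and Saito asked for a good sufficient condition for the two classes to differ \cite[Question 1]{FPS2}. Their answer uses the {\it reduced Hodge signatures}
\[
\sit_x:=\sum_{j,p}(-1)^{j+p}\dim\Gr_F^p\Hc^j(I_X)_{x,\C}-1\qquad(x\in\Si_X),
\]
which form a constructible function $\sit$ on $\Si_X$. For $X\subset\PP^N$ they show that the image of $L_{\delta_X}(X)-L^c_{\delta_X}(X)$ in $H_{2\delta_X}(\PP^N,\Q)=\Q$ is the sum of the $\sit_x$ over a general linear section of $\Si_X$ of codimension $\delta_X$, see \cite[Theorem 1]{FPS2}. This leaves open all the lower degrees.

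For a compact variety $\Si$, define $L^c_*$ on $\Z$-valued constructible functions by $L^c_*(1_V):=T_{1*}[V\hookrightarrow\Si]$, for $V$ locally closed. If $V$ is closed, this is the direct image of $L^c_*(V)$. We call a function {\it divisorial} if it is a $\Z$-linear combination of functions $1_V$, where $V$ is a smooth divisor on a smooth connected quasi-projective locally closed subvariety of $\Si$. A divisorial function vanishes on a dense open subset. For smooth $\Si$ the converse holds, by induction on the dimension of the support.

\begin{ithm}\label{T1}
For every compact variety $X$ there is a divisorial function $\psi$ on $\Si_X$ such that
\[
\Delta_*(X)=L^c_*(\sit+2\psi)\quad\text{in }H_{2\bullet}(\Si_X,\Q).
\]
\end{ithm}

The function $\psi$ contributes nothing in degree $2\delta_X$, so Theorem~\ref{T1} contains \cite[Theorem 1]{FPS2}. It also gives criteria in the lower degrees, such as the following.

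\begin{icor}\label{C1}
Assume the support of $\sit$ has dimension $k\ge0$. Put $z:=\sum_Z\sit_Z[Z]\in H_{2k}(X,\Q)$, where $Z$ runs over its $k$-dimensional components and $\sit_Z$ is the generic value on $Z$. Let $A_k\subset H_{2k}(X,\Q)$ be the subgroup generated by the classes of $k$-dimensional subvarieties of $\Si_X$. If $k=\delta_X$, then $L_k(X)-L^c_k(X)=z$. For any $k$, we have $L_k(X)\ne L^c_k(X)$ if $z\notin2A_k$.
\end{icor}

Theorem~\ref{T1} is optimal: there is no other relation between $\sit$ and $\Delta_*(X)$.

\begin{ithm}\label{T2}
Let $\Si$ be a non-empty compact variety, $\varphi$ any constructible function on it, and $\psi$ any divisorial function.

{\rm(i)} For every $d\ge\dim\Si+3$ there is a compact variety $X$ of pure dimension $d$, projective if $\Si$ is, which contains $\Si$ as a retract and satisfies
\begin{equation}\label{1}
\Si_X=\Si,\qquad\sit=\varphi,\qquad\Delta_*(X)=L^c_*(\varphi+2\psi).
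\end{equation}

{\rm(ii)} If $\Si$ lies in a smooth connected projective variety $S$, then \eqref{1} holds for some irreducible projective variety $X$ with rational singularities which contains $S$ as a retract.
\end{ithm}

This settles the question of \cite{FPS2} as far as the stalk signatures are concerned. The pair $(\Si_X,\sit)$ forces $\Delta_*(X)\ne0$ {\it if and only if} $L^c_*(\sit)$ is not twice the class of a divisorial function. Moreover the signatures do not in general determine the difference in any degree below $2\delta_X$. Indeed, if $\Si$ is smooth and connected and $Z\subsetneq\Si$ is any closed subvariety, then $2L^c_*(Z)$ occurs as the difference with all the $\sit_x$ equal to zero.

An exact formula must therefore involve monodromy. Partition $\Si_X$ into finitely many smooth connected quasi-projective locally closed subvarieties $S$, called strata, on which the sheaves $\Hc^j_S:=\Hc^j(I_X)|_S$ are locally constant. These sheaves are admissible variations of mixed Hodge structure. Let $E$ run over the irreducible complex local systems occurring in them; the trivial one occurs in $\Hc^0_S$. By Deligne \cite[1.13]{De}, each $E$ underlies a polarizable complex variation of Hodge structure, unique up to a shift of the types. We fix one, of type $(0,0)$ for $E=\C_S$. The spaces $\Hom(E,\Gr^W_w\Hc^j_{S,\C})$ of morphisms of local systems then become complex Hodge structures. Define the {\it twisted reduced Hodge signatures} by
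\[
\sit_{S,E}:=\sum_{j,p,w}(-1)^{j+p}\dim\Gr_F^p\Hom(E,\Gr^W_w\Hc^j_{S,\C})-\dim\Hom(E,\C_S).
\]
Choose a smooth projective compactification $Y_S$ of $S$, with simple normal crossing boundary $\bigcup_iD_{S,i}$, such that the inclusion of $S$ extends to $h_S:Y_S\to\Si_X$. Let $\mathscr E$ be the Deligne extension of $E$ whose residues have eigenvalues in $(-1,0]$, and put
\begin{equation}\label{2}
\cht(E):=\sum_p(-1)^p\ch(\Gr_F^p\mathscr E),\qquad\ch:=\sum_k2^k{\rm ch}_k.
\end{equation}

\begin{ithm}\label{T3}
For every compact variety $X$ we have
\[
\Delta_*(X)=\sum_{S,E}\sit_{S,E}\,h_{S*}\Bigl(\cht(E)\prod_i(1-\tanh D_{S,i})\cap L_*(Y_S)\Bigr).
\]
\end{ithm}

The odd weights, which are invisible in $\sit_x$, do contribute here.

\begin{icor}\label{C2}
Let $X$ be normal, irreducible and projective, and assume $\Si_X$ is a single stratum $S$ of codimension $2$. Then $L_*(X)=L^c_*(X)$ if and only if $\Hc^1_S$ is pure of weight $1$ and its period map is locally constant.
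\end{icor}

For $\delta_X=0$, a necessary and sufficient condition for $L_*(X)=L^c_*(X)$ is given in \cite[Theorem 2]{FPS1}. In homology, different strata can cancel each other. In the cobordism group they cannot, and we obtain a criterion with no assumption on the singularities.

\begin{ithm}\label{T4}
For a compact variety $X$, we have $\Pol[I_X]=\Pol[\R_X]$ in $\Omega_\R(X)$ if and only if the following hold for every stratum $S$.

{\rm(a)} $\sit_{S,E}=0$ for all $E$.

{\rm(b)} The class $\sum_j(-1)^j[\Hc^j_S]-[\R_S]$ is divisible by $2$ in the Grothendieck group of real local systems on $S$.

Condition {\rm(a)} holds for every $S$ if and only if $\Pol[I_X]-\Pol[\R_X]$ is a torsion element, and its order is then at most $2$.
\end{ithm}

Condition (b) cannot be dropped, even for threefolds, see Example~\ref{E8.1}.

We use the following theorem from a recent preprint of Tan \cite[Theorem A]{Ta}: on a compact variety, $L_*\Pol(m)=T_{1*}(m)$ for every class $m$ of mixed $\Q$-Hodge modules. Special cases were obtained in \cite{AMS}, \cite{FPS2}. Since $m_X$ is defined over $\Q$, it gives
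\begin{equation}\label{3}
\Delta_*(X)=T_{1*}(m_X).
\end{equation}
This enters Theorems~\ref{T1}, \ref{T2}(i), \ref{T3} and the corollaries. Theorems~\ref{T2}(ii) and \ref{T4} do not depend on it.

Stratified formulas for Hirzebruch classes go back to \cite{CMS} for trivial monodromy and to \cite{CLMS}, \cite{Sc} in general. Theorem~\ref{T3} follows quickly by combining the latter with \eqref{3} and Deligne's theorem. The main new points are the exact image of stalk signatures together with $T_{1*}$ (Proposition~\ref{P2.3}), its realization by singularities, and the kernel of $\Pol$ (Proposition~\ref{P4.2}). The double cover computation in Section~\ref{S2} is Hirzebruch's \cite{Hi2}, and cones over smooth families already appear in \cite[Section 10]{FPS2}.

\tableofcontents
\numberwithin{equation}{section}

\section{Hirzebruch classes of variations}\label{S1}
Let $T$ be a compact variety. For a complex $M$ of mixed Hodge modules on $T$, put
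\[
{\rm DR}_1[M]:=\sum_{j,p}(-1)^{j+p}[\Hc^j\Gr_F^p{\rm DR}(M)]
\]
in the Grothendieck group of coherent sheaves. The class $T_{1*}(M)$ is obtained from $td_*{\rm DR}_1[M]$ by multiplying the degree $2k$ part by $2^{-k}$. It commutes with proper direct images, and $T_{1*}(\R_Y)=L_*(Y)$ for $Y$ smooth and compact, see \cite{BSY}. We often omit $\Hdg$ from the notation, and write $\LL$ for the Tate twist $(-1)$.

Let $U\subset T$ be a smooth connected quasi-projective locally closed subvariety. A {\it good compactification of $U$ over $T$} is a smooth connected projective variety $Y\supset U$ such that $D=Y\setminus U=\bigcup_iD_i$ is a simple normal crossing divisor and the inclusion $j:U\to T$ extends to $h:Y\to T$. It exists by Hironaka's theorems. Set
\[
\tau_U:=T_{1*}[U\to Y]\in H_{2\bullet}(Y,\Q),
\]
so that $h_*\tau_U=L^c_*(1_U)$.

By adjunction, the $L$-class of a smooth divisor $H\subset Y$ has direct image $\tanh H\cap L_*(Y)$. Inclusion and exclusion then give
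\begin{equation}\label{1.1}
\tau_U=\prod_i(1-\tanh D_i)\cap L_*(Y).
\end{equation}
Likewise, if $H_1,\dots,H_c$ are smooth divisors and $D+\sum_aH_a$ is a reduced divisor with simple normal crossings, then
\begin{equation}\label{1.2}
T_{1*}[U\cap H_1\cap\dots\cap H_c\to Y]=\prod_a\tanh H_a\cap\tau_U.
\end{equation}

A {\it variation} will mean a polarizable variation of pure real Hodge structure with quasi-unipotent local monodromies, placed in degree $0$. For a variation $V$ on $U$, let $\mathscr V$ be its Deligne extension to $Y$ with residue eigenvalues in $(-1,0]$. The Hodge filtration extends to $\mathscr V$ by subbundles, and $\cht(V)$ is defined as in \eqref{2}. The next formula is known, compare \cite{CLMS}, \cite{Sc}.

\begin{lem}\label{L1.1}
We have $T_{1*}(j_!V)=h_*\bigl(\cht(V)\cap\tau_U\bigr)$.
\end{lem}

\begin{proof}
We may assume $T=Y$. By \cite[3.11]{Sa2}, ${\rm DR}(j_!V)$ is filtered quasi-isomorphic to the logarithmic de Rham complex of the extension with residue eigenvalues in $(0,1]$. This complex is $\Omega_Y^\bullet(\log D)(-D)\otimes\mathscr V$. For $V=\R_U$ we have $\mathscr V=\OO_Y$. Hence
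\[
{\rm DR}_1[j_!V]=\sum_p(-1)^p[\Gr_F^p\mathscr V]\cdot{\rm DR}_1[j_!\R_U].
\]
Now use $td_*(\xi\cdot\beta)={\rm ch}(\xi)\cap td_*(\beta)$. The factors $2^{-k}$ turn ${\rm ch}$ into $\ch$.
\end{proof}

\section{Hodge signature functions}\label{S2}
For $m\in K(T)$, let $\sigma(m)$ be the constructible function whose value at $x$ is $T_{1*}(m|_{\{x\}})\in\Z$. Thus $\sigma(m_X)=\sit$. Put
\[
\kappa(m):=\bigl(\sigma(m),T_{1*}(m)\bigr).
\]
The homomorphism $\kappa$ commutes with closed embeddings and satisfies $\kappa(\LL m)=-\kappa(m)$. We determine its image.

Let $\Lambda(T)$ be the group of the classes $L^c_*(\psi)$ with $\psi$ divisorial. For $Y$ smooth projective, let $R(Y)\subset H^{2\bullet}(Y,\Q)$ be the $\Z$-span of the products $\tanh H_1\cdots\tanh H_c$, where $c\ge1$ and the $H_a$ are very ample. It is closed under multiplication, and its elements are nilpotent.

\begin{lem}\label{L2.1}
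For every divisor $B$ on $Y$ we have $\tanh B\in R(Y)$ and $e^{2B}-1\in2R(Y)$.
\end{lem}

\begin{proof}
Write $B\sim H-H'$ with $H,H'$ very ample, and expand the denominators in
\[
\tanh B=\frac{\tanh H-\tanh H'}{1-\tanh H\tanh H'},\qquad
e^{2B}-1=\frac{2\tanh B}{1-\tanh B}.\qedhere
\]
\end{proof}

\begin{lem}\label{L2.2}
The group $\Lambda(T)$ is the sum of the groups $h_*(R(Y)\cap\tau_U)$, taken over all $U\subset T$ and all good compactifications $Y$. It is generated by the classes $h_*(\tanh H\cap\tau_U)$ with $H$ very ample on $Y$.
\end{lem}

\begin{proof}
Let $V$ be a smooth divisor on $U$. Choose $Y$ so that the closure $B$ of $V$ is smooth and $B+D$ has simple normal crossings. Then $L^c_*(1_V)=h_*(\tanh B\cap\tau_U)$ by \eqref{1.2}, and Lemma~\ref{L2.1} gives one inclusion.

Conversely, consider a non-zero product $\tanh H_1\cdots\tanh H_c$. Then $c\le\dim Y$, and we may take the $H_a$ general in their linear systems. By Bertini's theorem $Y':=H_1\cap\dots\cap H_{c-1}$ is a good compactification of $U':=U\cap Y'$. By \eqref{1.2},
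\[
h_*\Bigl(\prod_a\tanh H_a\cap\tau_U\Bigr)=L^c_*(1_{U'\cap H_c})=(h|_{Y'})_*(\tanh H_c\cap\tau_{U'}).
\]
This proves the other inclusion and the last assertion.
\end{proof}

\begin{prop}\label{P2.3}
For every compact variety $T$,
\[
\kappa(K(T))=\bigl\{(\varphi,\alpha)\ \big|\ \alpha-L^c_*(\varphi)\in2\Lambda(T)\bigr\}.
\]
Every element of this group is $\kappa(\gamma)$ for a $\Z$-linear combination $\gamma\in K_0({\rm Var}/T)$ of quasi-finite morphisms.
\end{prop}

\begin{proof}
We first prove the inclusion $\subset$. By stratifying and using the weight filtration, we see that $K(T)$ is generated by the classes $m=[j_!V]$ of Lemma~\ref{L1.1}. For such a class $\sigma(m)=s\cdot1_U$, with $s=\sum_p(-1)^p\,{\rm rk}\,\Gr_F^p\mathscr V$. Thus
\begin{equation}\label{2.1}
T_{1*}(m)-L^c_*(\sigma(m))=h_*\bigl((\cht(V)-s)\cap\tau_U\bigr).
\end{equation}
Let $P\to Y$ be the fiber product of the complete flag bundles of the $\Gr_F^p\mathscr V$. Partition $U$ into smooth connected locally closed subvarieties $U_a$ over which $P$ has a section. Embed $U_a$ in $P$ by this section, and take a good compactification $Y_a$ over $P$. Let $\rho_a:Y_a\to Y$ be the induced morphism. Then $Y_a$ is also a good compactification over $T$, and $\tau_U=\sum_a\rho_{a*}\tau_{U_a}$.

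Each $\rho_a^*\Gr_F^p\mathscr V$ is a successive extension of line bundles. So $\rho_a^*\cht(V)-s$ is a sum of terms $\pm(e^{2B}-1)$, and lies in $2R(Y_a)$ by Lemma~\ref{L2.1}. By the projection formula and Lemma~\ref{L2.2}, the class \eqref{2.1} lies in $2\Lambda(T)$.

We now prove the opposite inclusion together with the last assertion. Locally closed embeddings give all the pairs $(\varphi,L^c_*(\varphi))$. By Lemma~\ref{L2.2} it remains to obtain
\begin{equation}\label{2.2}
\bigl(0,\ 2h_*(t\cap\tau_U)\bigr),\qquad t:=\tanh H,
\end{equation}
with $H$ very ample on $Y$. Let $\rho:\widetilde Y\to Y$ be the double cover in the total space of $\OO_Y(H)$ branched along a general $B\in|2H|$. Its tangent bundle has class $\rho^*([TY]+[\OO_Y(H)]-[\OO_Y(2H)])$. Since $\tanh2H=2t/(1+t^2)$, we get
\[
\rho_*L_*(\widetilde Y)=2\cdot\frac H{\tanh H}\cdot\frac{\tanh2H}{2H}\cap L_*(Y)=\frac2{1+t^2}\cap L_*(Y).
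\]
Put
\[
\gamma_0:=[\rho^{-1}(U)]+[U\cap B]-2[U].
\]
Counting the points in the fibers shows that $\sigma(\gamma_0)=0$. The divisor $\rho^*D$ is reduced with simple normal crossings, so \eqref{1.1} and \eqref{1.2} give
\[
T_{1*}(\gamma_0)=h_*\Bigl(\Bigl(\frac{2+2t}{1+t^2}-2\Bigr)\cap\tau_U\Bigr)
=h_*\Bigl(\frac{2t(1-t)}{1+t^2}\cap\tau_U\Bigr).
\]
Let $\gamma_c$ be the restriction of $\gamma_0$ over the intersection of $c$ general members of $|H|$. Then $\sigma(\gamma_c)=0$, and $T_{1*}(\gamma_c)$ is given by the last expression with an extra factor $t^c$. The series $(1+t^2)/(1-t)=\sum_ca_ct^c$ has integer coefficients. So $\kappa$ sends the finite sum $\sum_ca_c\gamma_c$ to \eqref{2.2}.
\end{proof}

\section{Relative cones}\label{S3}
Let $g:W\to T$ be a morphism to a compact variety, with $W$ smooth projective of pure dimension $d-1$. Embed $W$ in a hyperplane of some $\PP^M$, and take a point $v$ outside this hyperplane. Let $\ell_w$ be the line through $v$ and $w\in W$. The {\it relative cone} is
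\[
C(g):=\bigcup_{w\in W}\{g(w)\}\times\ell_w\subset T\times\PP^M.
\]
It has pure dimension $d$, and one irreducible component for each connected component of $W$. Identify $T$ with $T\times\{v\}$. The lines $\ell_w$ form a $\PP^1$-bundle $\widetilde C$ over $W$. The natural morphism $\pi:\widetilde C\to C(g)$ is an isomorphism outside $T$, and over $T$ it is $g$.

Write $J(g)$ for the restriction to $T$ of $I_{C(g)}$, extended by zero to $T\times\PP^M$. In this section $H^m$ denotes the cohomology of complexes of Hodge modules, which corresponds to perverse cohomology.

\begin{lem}\label{L3.1}
Put $A^m:=H^mg_*\R_W$. Then $H^mJ(g)=0$ for $m\ge d$, and
\[
A^m\cong H^mJ(g)\oplus A^{m-2}(-1)\qquad(m<d).
\]
\end{lem}

\begin{proof}
The vanishing is the support condition for intersection complexes. The decomposition theorem and the relative hard Lefschetz theorem \cite{Sa1}, \cite{Sa2} give
\[
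\pi_*\R_{\widetilde C}\cong I_{C(g)}\oplus\bigoplus_kB^k[-d-k],\qquad B^{-k}\cong B^k(k),
\]
with Hodge modules $B^k$ supported in $T$. Restricting to $T$, we get $A^m\cong H^mJ(g)\oplus B^{m-d}$. So $B^k\cong A^{d+k}$ for $k\ge0$. For $k>0$, the relative hard Lefschetz theorem for $g$ then gives
\[
B^{-k}\cong A^{d+k}(k)\cong A^{d-k-2}(-1).\qedhere
\]
\end{proof}

In particular $[J(g)]\in K(T)$ does not depend on the embedding, and is additive under disjoint unions. We compute it in two cases. Let $P^n_+:=\PP^n$, and let $P^n_-$ be the blow-up of $\PP^n$ at two points.

\begin{lem}\label{L3.2}
Let $Y$ be smooth connected projective of dimension $k$, and let $f:Y\to T$ be generically finite onto its image. For $n\ge2$, let $g_\pm:Y\times P^n_\pm\to T$ be induced by $f$. Modulo classes supported in dimension $<k$,
\[
[J(g_+)]\equiv[f_*\R_Y],\qquad[J(g_-)]\equiv(1+2\LL)[f_*\R_Y].
\]
\end{lem}

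\begin{proof}
Over the open set where $f$ is finite, $A^{k+j}=f_*\R_Y[k]\otimes H^j(P^n_\pm)$. There Lemma~\ref{L3.1} expresses $[J(g_\pm)]$ as the product of $[f_*\R_Y]$ and
\[
\sum_{j\le n}(-1)^j\bigl([H^j(P^n_\pm)]-\LL[H^{j-2}(P^n_\pm)]\bigr).
\]
This sum is $1$ for $P^n_+$ and $1+2\LL$ for $P^n_-$.
\end{proof}

\begin{lem}\label{L3.3}
Let $f:Y\to S$ be a morphism of smooth projective varieties, where $S$ is connected but $Y$ need not be connected or pure-dimensional. Embed $Y$ in $S\times\PP^N$ using $f$ and an embedding in $\PP^N$. Let $W$ be the blow-up along $Y$, and $g:W\to S$ the projection. For $N\gg0$ we have
\[
H^mJ(g)\cong H^m\bigl(\R_S\oplus f_*\R_Y(-1)[-2]\bigr)\qquad(m\in\Z).
\]
\end{lem}

\begin{proof}
Let $Y_a$ be the components of $Y$, let $c_a=N+\dim S-\dim Y_a$ be their codimensions, and put $F_a:=f_*\R_{Y_a}$. The blow-up formula reads
\[
g_*\R_W\cong\bigoplus_{k=0}^N\R_S(-k)[-2k]\oplus\bigoplus_a\bigoplus_{k=1}^{c_a-1}F_a(-k)[-2k].
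\]
Hence $g_*\R_W\oplus G'\cong G\oplus g_*\R_W(-1)[-2]$, where
\[
G:=\R_S\oplus f_*\R_Y(-1)[-2],\quad
G':=\R_S(-N-1)[-2N-2]\oplus\bigoplus_aF_a(-c_a)[-2c_a].
\]
Here $d=N+\dim S+1$. For $N\gg0$ the cohomology of $G$ lies in degrees $<d$, and that of $G'$ in degrees $\ge d$. So $A^m\cong H^mG\oplus A^{m-2}(-1)$ for $m<d$. The $A^m$ are semisimple, and we conclude by Lemma~\ref{L3.1}.
\end{proof}

\section{Kernel of Pol}\label{S4}
Self-duality is not preserved by restriction to subvarieties. We show that the kernel of $\Pol$ nevertheless is.

For any variety $T$, let $K_\C(T)$ be the Grothendieck group of pairs $(M,\iota)$, where $M$ is a mixed $\R$-Hodge module and $\iota$ is an endomorphism with $\iota^2=-1$. Write $m\mapsto m_\C$ for the homomorphism $K(T)\to K_\C(T)$ induced by $\C\otimes_\R-$. Taking the $i$-eigenspace of $\iota$ identifies variations equipped with $\iota$ with polarizable complex variations having quasi-unipotent local monodromies. In particular
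\[
K_\C(pt)=\Z[u^{\pm1},v^{\pm1}],
\]
where $u^pv^q$ is the class of a line of type $(p,q)$.

The tensor product over $\C$ with a complex Hodge structure is a functorial direct factor of the tensor product over $\R$. It makes $K_\C(T)$ a $K_\C(pt)$-module. For any morphism $f$, the functors $H^kf^*$ and $H^kf_!$ commute with these tensor products. So they induce $K_\C(pt)$-linear maps $f^*,f_!$, compatible with $m\mapsto m_\C$.

We need Deligne's theorem \cite[1.12--1.13]{De} in the following form. A polarizable complex variation $V$ on a smooth connected variety decomposes, as a variation, into
\begin{equation}\label{4.1}
V=\bigoplus_E\Hom(E,V)\otimes E.
\end{equation}
Here the $E$ are irreducible as local systems and are polarizable complex variations, with types unique up to a shift. The $\Hom(E,V)$ are constant complex Hodge structures.

The endomorphism $\iota$ preserves the weight filtration and the strict support decomposition. So by \eqref{4.1} the simple pairs are the $\IC_ZE$, where $Z\subset T$ is closed and irreducible and $E$ is a complex variation with irreducible monodromy on a smooth dense open subset of $Z$. By the uniqueness of types, $K_\C(T)$ is a {\it free} $K_\C(pt)$-module, with one basis element for each $Z$ and each underlying local system $E$, taken up to shrinking the open subset.

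Let $\sigma_{Z,E}(m)$ be the value at $(u,v)=(-1,1)$ of the coefficient of $\IC_ZE$ in $m_\C$. Define
\[
N(T):=\{m\in K(T)\mid\sigma_{Z,E}(m)=0\text{ for all }Z,E\}.
\]
Let $N'(T)\subset K(T)$ consist of the classes whose image in $K_0(D^b_c(T,\R))$ is divisible by $2$.

\begin{lem}\label{L4.1}
Let $T=\bigsqcup S$ be a finite partition into locally closed subvarieties. Then $m\in N(T)$ if and only if $m|_S\in N(S)$ for all $S$. The same holds for $N'$.
\end{lem}

\begin{proof}
By freeness, $m\in N(T)$ means that $m_\C\in(u+1,v-1)K_\C(T)$. This condition is preserved by the linear maps $f^*$ and $f_!$, and so is the condition defining $N'$. Now use $m=\sum_Sj_{S!}j_S^*m$, where the $j_S$ are the inclusions.
\end{proof}

\begin{prop}\label{P4.2}
Let $T$ be compact and $m\in K(T)$. Then $\Pol(m)$ is torsion if and only if $m\in N(T)$, and in this case $2\Pol(m)=0$. The kernel of $\Pol$ is $N(T)\cap N'(T)$.
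\end{prop}

\begin{proof}
The group $\Omega_\R(T)$ is the sum of the symmetric and skew-symmetric Witt groups of perverse sheaves. It therefore decomposes as $\bigoplus_PW_P$ over the simple self-dual perverse sheaves $P$, see \cite{Yo}, \cite{SW}, \cite{QSS}. Here $W_P$ is the sum of the Witt groups of Hermitian and skew-Hermitian forms over the division algebra ${\rm End}(P)$ with its involution.

All the groups and conditions in the statement decompose according to strict supports. So we may assume $m=\sum_an_a[\IC_ZV_a]$ for a single $Z$. Here the $V_a$ are variations of weight $w_a$ on a smooth dense open $U\subset Z$. Choose polarizations $Q_a$, normalized by $i^{p-q}Q_a(x,\bar x)>0$ for $x\ne0$ of type $(p,q)$. In the symmetric and skew-symmetric Witt groups $W_\pm(U)$ of real local systems, set
\[
x_\pm:=\sum_{(-1)^{w_a}=\pm1}n_a\bigl[V_a,(-1)^{w_a(w_a+1)/2}Q_a\bigr].
\]
By definition, $\Pol$ multiplies a polarization of a Hodge module of weight $w$ by $(-1)^{w(w+1)/2}$, see \cite[Theorem 3]{FPS1}. Passing from $V_a$ to $\IC_ZV_a$ introduces a sign depending only on $\dim Z$ and the parity of $w_a$, see \cite[5.4.1]{Sa1}. Thus $\Pol(m)$ is the image of $(\pm x_+,\pm x_-)$ under intermediate extension
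\[
W_+(U)\oplus W_-(U)\to\Omega_\R(T).
\]
This map is injective by the decomposition into the $W_P$. The two signs will not matter.

Let $W^h(U)$ be the Witt group of Hermitian complex local systems. It is free abelian, with one generator for each irreducible local system admitting a non-degenerate flat Hermitian form. Define $b_\pm:W_\pm(U)\to W^h(U)$ by sending $Q$ to $Q(x,\bar y)$ and to $iQ(x,\bar y)$ respectively. The $a$-th term of $x_\pm$ is sent to $n_a$ times the form $i^{-w_a}Q_a(x,\bar y)$, which is definite of sign $(-1)^p$ in type $(p,q)$.

Give each $E$ a flat Hermitian form with this sign rule and with orthogonal Hodge decomposition. By Schur's lemma the decomposition \eqref{4.1} of $V_{a,\C}$ is orthogonal, and the form on each summand is a tensor product. The factor on $\Hom(E,V_{a,\C})$ obeys the same sign rule, so its signature is $\sum_p(-1)^p\dim\Gr_F^p\Hom(E,V_{a,\C})$. Hence
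\begin{equation}\label{4.2}
b_+(x_+)+b_-(x_-)=\sum_E\sigma_{Z,E}(m)\,[E].
\end{equation}

If $\Pol(m)$ is torsion, the left side vanishes, so $m\in N(T)$. Conversely, assume \eqref{4.2} vanishes. Complex conjugation of Hermitian local systems fixes $b_+(x_+)$ and changes the sign of $b_-(x_-)$. Since $W^h(U)$ is torsion-free, both terms vanish. The real part of the form $b_+(x_+)$ is $2x_+$, and the imaginary part of $b_-(x_-)$ is $2x_-$. Thus $2\Pol(m)=0$.

It remains to detect the torsion. The classification of forms over $\R$, $\C$ and $\mathbb H$ gives the following table.
\[
\begin{array}{c|cccc}
{\rm End}(P)&\R&\C,\ \text{conjugation}&\C,\ \text{identity}&\mathbb H\\ \hline
W_P&\Z&\Z\oplus\Z&\Z/2&\Z\oplus\Z/2
\end{array}
\]
In the last two cases the non-zero torsion element is a form of rank one. So a torsion element of $W_P$ vanishes if and only if its rank is even.

Every simple perverse sheaf occurring in a Hodge module is self-dual, since $\overline E\cong E^\vee$ for the $E$ in \eqref{4.1}. Modulo $2$, the rank of the $P$-component of $\Pol(m)$ is the multiplicity of $P$ in $m$. Finally, the simple perverse sheaves form a basis of $K_0(D^b_c(T,\R))$. So for $m\in N(T)$, we have $\Pol(m)=0$ exactly when $m\in N'(T)$.
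\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}
By \eqref{3} we have $\kappa(m_X)=(\sit,\Delta_*(X))$. Theorem~\ref{T1} follows by applying Proposition~\ref{P2.3} to $T=\Si_X$.

We deduce Corollary~\ref{C1}. For an irreducible compact variety $Z$, resolution of singularities shows that $L^c_*(Z)$ is $[Z]$ plus terms of lower degree. So the image of $L^c_k(\sit)$ in $H_{2k}(X,\Q)$ is $z$, and $L^c_{\delta_X}(\psi)=0$. This proves the first assertion.

The series $\tanh x$ is inverse to $\sum_jx^{2j+1}/(2j+1)$, so the coefficients of $x/\tanh x$ have odd denominators. Hence an odd multiple of the $L$-class of a smooth projective variety is an integral polynomial in its Chern classes. The class $L^c_*(\psi)$ is a $\Z$-linear combination of direct images of such $L$-classes. Therefore the image of $nL^c_k(\psi)$ lies in $A_k$ for some odd $n$. If $L_k(X)=L^c_k(X)$, Theorem~\ref{T1} gives $nz\in2A_k$. Since $z\in A_k$, it follows that $z\in2A_k$.\qed

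\begin{exam}
Let $X\subset\PP^N$, and suppose $\Si_X$ is a smooth quartic surface whose Picard group is generated by a smooth plane section $C$. Suppose $\sit=1_C$. Then the two $L$-classes agree in degree $2\delta_X=4$. By Theorem~\ref{T1}, the image of their difference in $H_2(\PP^N,\Q)=\Q$ is an integer congruent to $4$ modulo $8$, so it is never zero. By Theorem~\ref{T2}, every odd multiple of $[C]$ occurs as $\Delta_1(X)$.
\end{exam}

\section{Proof of Theorem~\ref{T2}}\label{S6}
Put $e:=(\varphi,L^c_*(\varphi+2\psi))$. It lies in $\kappa(K(\Si))$ by Proposition~\ref{P2.3}.

(i) Let $\mathcal M$ be the set of the $\kappa[J(g)]$, where $g:W\to\Si$ and $W$ is smooth projective of pure dimension $d-1$, possibly empty. It is closed under addition. Let $K_k\subset K(\Si)$ be the subgroup of classes supported in dimension $\le k$. We show by induction on $k\le\dim\Si$ that $\kappa(K_k)\subset\mathcal M$. The case $k=-1$ is trivial.

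Let $m\in K_k$, and apply Proposition~\ref{P2.3} to a closed subvariety of dimension $\le k$ supporting $m$. We get $\kappa(m)=\kappa(\gamma)$, where $\gamma$ is a combination of quasi-finite morphisms from varieties of dimension $\le k$. Compactifying and resolving them, we obtain
\[
\kappa(m)\in\sum_a\varepsilon_a\kappa[f_{a*}\R_{Y_a}]+\kappa(K_{k-1}),\qquad\varepsilon_a=\pm1,
\]
with $f_a:Y_a\to\Si$ as in Lemma~\ref{L3.2}. Put $n:=d-1-k$, which is at least $2$, and take $W:=\bigsqcup_aY_a\times P^n_{\varepsilon_a}$. Multiplication by $1+2\LL$ changes the sign of $\kappa$. So Lemma~\ref{L3.2} gives $\kappa(m)\in\kappa[J(g)]+\kappa(K_{k-1})\subset\mathcal M$. This completes the induction, and shows that $\mathcal M=\kappa(K(\Si))$.

Choose $g_0:W_0\to\Si$, with $W_0$ smooth projective of pure dimension $d-1$, such that each point of $\Si$ lies in the images of at least two components. For instance, take two copies of a projective resolution of each component of $\Si$, multiplied by a projective space. By what we have shown, there is $g_1$ with
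\[
\kappa[J(g_1)]=e+\kappa[\R_\Si]-\kappa[J(g_0)].
\]
Let $X:=C(g_0\sqcup g_1)\subset\Si\times\PP^M$. It retracts onto $\Si$ and is smooth outside $\Si$. At least two of its components pass through each point of $\Si$. So $\Si_X=\Si$ and
\[
m_X=[J(g_0)]+[J(g_1)]-[\R_\Si].
\]
Thus $\kappa(m_X)=e$, and \eqref{1} follows from \eqref{3}.

(ii) The group $K_0({\rm Var}/\Si)$ is generated by smooth projective varieties. So by Proposition~\ref{P2.3} we can write $-e=\kappa([Y']-[Y''])$, with $Y',Y''$ smooth projective and mapping to $\Si$. Adding the same variety to both, we may assume $Y'\to\Si$ is surjective. Let
\[
f:Y:=Y'\sqcup(Y''\times P^2_-)\to\Si\subset S.
\]
Since $[P^2_-]=1+3\LL+\LL^2$, we have $\kappa[Y]=-e$.

Take $g:W\to S$ as in Lemma~\ref{L3.3}. Then $Rg_*\OO_W=\OO_S$. Embed $W$ so that $R^jg_*\OO_W(k)=0$ for $j,k>0$, and let $X$ be the normalization of $C(g)$. The normalization map is a homeomorphism, because $\pi$ has connected fibers. Near the vertices we have
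\[
\widetilde C={\rm Spec}_W\bigoplus_{k\ge0}\OO_W(k),\qquad X={\rm Spec}_S\bigoplus_{k\ge0}g_*\OO_W(k).
\]
So $X$ contains $S$ as a retract. The vanishing of $R^jg_*\OO_W(k)$ for $j>0$, $k\ge0$ shows that $X$ has rational singularities.

The variety $X$ is smooth outside $S$, and $f_*\R_Y$ has support $\Si$. Lemma~\ref{L3.3} therefore gives $\Si_X=\Si$ and $m_X=\LL[f_*\R_Y]$. Hence $\kappa(m_X)=e$. Here $m_X$ lies in the image of $\Hdg$, so \eqref{3} already follows from \cite{BSY}, \cite{FPS1}. This proves \eqref{1}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S7}
In $K(\Si_X)$ we have
\begin{equation}\label{7.1}
m_X=\sum_Sj_{S!}(m_X|_S),\qquad m_X|_S=\sum_{j,w}(-1)^j[\Gr^W_w\Hc^j_S]-[\R_S].
\end{equation}
For a variation $V$ on $S$, the decomposition \eqref{4.1} of $V_\C$ extends to the filtered Deligne extensions. Therefore
\[
\cht(V)=\sum_E\Bigl(\sum_p(-1)^p\dim\Gr_F^p\Hom(E,V_\C)\Bigr)\cht(E).
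\]
Apply Lemma~\ref{L1.1} and \eqref{1.1} to each term of \eqref{7.1}. The total coefficient of $\cht(E)$ on $Y_S$ is $\sit_{S,E}$, and Theorem~\ref{T3} follows from \eqref{3}.

In the situation of Corollary~\ref{C2}, the stratum $S$ is projective. We have $\Hc^0_S=\R_S$ by normality, and $\Hc^j_S=0$ for $j\ge2$ by the support condition. A stalk of $\Hc^1_S$ is a direct factor of the first cohomology of a fiber of a resolution. So its types are among $(0,0)$, $(1,0)$, $(0,1)$, and $\sit_x=-{\rm rk}\,W_0\Hc^1_S$. If this number is non-zero, the two classes differ in degree $2\delta_X$, since $[S]\ne0$ in the homology of the projective variety $X$.

Otherwise $\Hc^1_S$ is pure of weight $1$, and its Hodge bundles are $F^1$ and $(F^1)^\vee$. Thus
\[
\Delta_*(X)=\bigl(\ch(F^1)-\ch((F^1)^\vee)\bigr)\cap L_*(S).
\]
If the period map is locally constant, then $F^1$ is flat and this class vanishes. If not, Griffiths' curvature formula \cite{Gr} represents $c_1(F^1)$ by a non-zero semipositive form. Then $\Delta_{\delta_X-1}(X)=4c_1(F^1)\cap[S]$ has positive degree with respect to an ample class of $X$, so its image in the homology of $X$ is non-zero. This proves Corollary~\ref{C2}.\qed

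\section{Proof of Theorem~\ref{T4}}\label{S8}
Put $m:=[I_X]-[\R_X]\in K(X)$. Its restriction to $X\setminus\Si_X$ is zero, and its restriction to a stratum $S$ is given by \eqref{7.1}. By \eqref{4.1}, the numbers $\sigma_{S,E}(m|_S)$ are the $\sit_{S,E}$ up to sign, and all other coefficients vanish. So (a) says that $m|_S\in N(S)$.

The simple real local systems on $S$ form, after a shift, part of the basis of $K_0(D^b_c(S,\R))$ given by the simple perverse sheaves. So (b) says that $m|_S\in N'(S)$.

By Lemma~\ref{L4.1}, (a) holds for all $S$ if and only if $m\in N(X)$, and (b) holds for all $S$ if and only if $m\in N'(X)$. Both assertions of Theorem~\ref{T4} now follow from Proposition~\ref{P4.2}.\qed

\begin{exam}\label{E8.1}
The quaternion group $Q_8$ acts on the genus two curve $y^2=x^5-x$ by
\[
(x,y)\mapsto(-x,iy),\qquad(x,y)\mapsto(1/x,iy/x^3).
\]
Its center acts by the hyperelliptic involution. Take a connected \'etale $Q_8$-cover of a smooth projective curve $S$, and let $g:W\to S$ be the associated bundle of genus two curves. Let $X:=C(g)$, which is a threefold.

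By Lemma~\ref{L3.1}, we have $\Si_X=S$, $\Hc^0_S=\R_S$ and $\Hc^1_S=R^1g_*\R_W$, and the other $\Hc^j_S$ vanish. The real local system $\Hc^1_S$ is simple. Its complexification is $E\oplus E$, where $E$ comes from the two-dimensional irreducible representation of $Q_8$. Give $E$ the type $(0,0)$. Then $\Hom(E,\Hc^1_{S,\C})$ has types $(1,0)$ and $(0,1)$. So (a) holds and (b) fails. The two cobordism classes differ by an element of order exactly $2$, while the two $L$-classes agree.
\end{exam}

\end{document}
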